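\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\def \E{\mathsf E}
\def \R{\mathbb R}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cx}{\mathrm{cx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\Cov}{Cov}

\title[Single crossing and posterior updates]{A single-crossing proof of the convex order of Bayesian posterior updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Bayraktar and Wang on Bayesian learning in a one-parameter exponential family. The first says that, at a fixed current value of a monotone posterior statistic, the law of its future value decreases in convex order as observations accumulate. The second says that the corresponding transition operator preserves convexity. We deduce both from one comparison between two priors with a quasi-convex density ratio, which we prove by a single-crossing argument. The proof uses no differentiation, no interpolation in time and no FKG inequality. It also removes the regularity assumptions of the original theorems, both in discrete time and for L\'evy observations.
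\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}
Suppose that, given an unknown parameter $\Theta$, the observations $X_1,X_2,\ldots$ are independent draws from a one-parameter exponential family. Fix a prior $\mu$ and a non-decreasing function $T$, and consider the martingale
\[\Pi_n^T:=\E[T(\Theta)\vert X_1,\ldots,X_n].\]
The posterior mean and the posterior probability of a one-sided hypothesis are both of this form. Let $K_{n,k}^T(z,\cdot)$ be the law of $\Pi_{n+k}^T$ when the process is started from $z$ at time $n$.

Bayraktar and Wang~\cite[Theorem~3.1]{BW} proved, under a regularity condition, that
\begin{equation}\label{main}
K_{m,k}^T(z,\cdot)\geq_{\cx}K_{n,k}^T(z,\cdot),\quad m<n.
\end{equation}
In words, a given estimate is revised less when it rests on more data. They also proved that $z\mapsto\int f(w)K_{n,k}^T(z,\ud w)$ is convex for convex $f$ \cite[Theorem~3.2]{BW}. The question goes back to the sequential testing problem of Ekstr\"om and Wang~\cite{EW}, where \eqref{main}, with $k=1$ and $T$ an indicator, is the assumption that makes the stopping boundaries monotone.

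To our knowledge, the only earlier proof of \eqref{main} for general $T$ is that of \cite{BW}. It joins the two posteriors by a curve, indexed by real time, along which the mean of $T$ is constant. Three quantities are differentiated along this curve. Their derivatives are signed by a covariance inequality, which is obtained by applying the FKG inequality~\cite{FKG} to an auxiliary measure in three variables. Preservation of convexity requires in addition a second-derivative formula, a Lipschitz estimate and a touching argument.

We compare the two posteriors directly. Let $\alpha$ and $\beta$ be priors that give $T$ the same mean, and suppose that $L=\ud\beta/\ud\alpha$ is quasi-convex. We show that any observation with a monotone likelihood ratio produces a more dispersed estimate of $T(\Theta)$ under $\beta$ than under $\alpha$ (Proposition~\ref{prop_compare}). The density of an earlier posterior with respect to a later one is convex, which gives \eqref{main}. The density of a mixture of posteriors with respect to another posterior at the same time is also convex, which gives preservation of convexity.

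The main step is Lemma~\ref{lem_cross}. For a call payoff with strike $a$, we split the parameter set according to the sign of $T-a$ and let $\lambda\geq1$ be the larger of the averages of $L$ over the two parts. Then $L-\lambda$ changes sign at most once on each part and integrates to zero on one of them. These two properties suffice. This choice of level replaces both the differentiation and the FKG inequality.

Several of the other ingredients are due to earlier authors. We keep from \cite{BW} the reduction to call payoffs and the idea of using the optimal event for one posterior as a competitor for the other. Lemma~\ref{lem_cross} is a non-infinitesimal counterpart of \cite[Lemma~2.2]{BW}. When $T$ is an indicator, Ekstr\"om and Wang already argue by a single crossing on each side of the threshold \cite[Lemma~3.2]{EW}, and they use the unimodality of the density ratio in \cite[Theorem~4.1]{EW}. In that case our level $\lambda$ equals one. The comparison of a prior with a mixture of two of its exponential tilts is taken from Yu's work on conjugate bandits \cite[proof of Proposition~2]{YY}.

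Ordering distributions by a unimodal density ratio is due to Whitt~\cite{W}, and the optimality of one-sided tests under a monotone likelihood ratio to Karlin and Rubin~\cite{KR}. The cut criterion of Karlin and Novikoff~\cite{KN} orders the laws of $T(\Theta)$ under $\alpha$ and $\beta$, but that ordering alone does not order the updates; see Example~\ref{eg_counter}. A related comparison of priors, for symmetric location experiments, appears in \cite{V}. We use no result of \cite{BW}. Apart from basic measure theory, the discrete-time proofs rely only on the description of the convex order by call payoffs.

Section~\ref{sec_cross} sets up the model and proves the crossing inequality. The two theorems are proved in Section~\ref{sec_main}. Section~\ref{sec_eg} contains two examples and the version for L\'evy processes.

\section{Problem setup and the crossing inequality}\label{sec_cross}
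The model is that of \cite{BW}. The observations have conditional law
\[P_u(\ud x):=\e^{ux-B(u)}\nu(\ud x),\quad B(u):=\log\int_\R\e^{ux}\nu(\ud x),\]
given $\Theta=u$, where $\nu$ is a non-degenerate $\sigma$-finite measure on $\R$. The function $B$ is convex on the interval $N:=\{B<\infty\}$, and the support $S$ of the prior $\mu$ lies in $N^\circ$. The function $T:S\to\R$ is non-decreasing and $\mu$-integrable, and it is not $\mu$-a.s.\ constant.

For $t\geq0$, let $\mathcal Y_t$ be the set of $y\in\R$ for which $(1+|T(u)|)\e^{uy-tB(u)}$ is $\mu$-integrable. For such $y$, put
\[\mu_{t,y}(\ud u):=\frac{\e^{uy-tB(u)}\mu(\ud u)}{\int_S\e^{vy-tB(v)}\mu(\ud v)},\quad\Lambda_t(y):=\int_ST\,\ud\mu_{t,y}.\]
Thus $\mu_{n,y}$ is the posterior given $X_1+\cdots+X_n=y$. The bound $\e^{uy}\leq\e^{uy_0}+\e^{uy_1}$ for $y_0\leq y\leq y_1$ shows that $\mathcal Y_t$ is an interval and, by dominated convergence, that $\Lambda_t$ is continuous. Moreover, $\Lambda_t$ is strictly increasing: for $y_0<y_1$, the difference $\Lambda_t(y_1)-\Lambda_t(y_0)$ is the covariance, under $\mu_{t,y_0}$, of $T$ and the strictly increasing function $\ud\mu_{t,y_1}/\ud\mu_{t,y_0}$. Hence $\mathcal Z_t:=\Lambda_t(\mathcal Y_t)$ is an interval. For $z\in\mathcal Z_t$ we write
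\[y(t,z):=\Lambda_t^{-1}(z),\quad\mu_t^z:=\mu_{t,y(t,z)}.\]

We need one elementary fact. Let $\gamma$ be a measure on a Borel subset of $\R$, and let $h$ be a function with $\int h\,\ud\gamma=0$ such that $\{h<0\}$ lies to the left of $\{h>0\}$. Then
\begin{equation}\label{eq_single}
\int\phi h\,\ud\gamma\geq0\quad\text{for every non-decreasing $\phi$ with $\phi h\in L^1(\gamma)$}.
\end{equation}
Indeed, if one of the two sets is empty, then $h=0$ a.e. Otherwise $c:=\sup_{\{h<0\}}\phi$ is finite and $(\phi-c)h\geq0$ everywhere.

A function $L$ on $S$ is \emph{quasi-convex} if each set $\{L\leq\lambda\}$ is the intersection of $S$ with an interval. The restriction to $S$ of a convex function on $N^\circ$ has this property. For probability measures $\alpha$ and $\beta$ on $S$ under which $T$ is integrable, we write $\alpha\preceq\beta$ if
\[\int_ST\,\ud\alpha=\int_ST\,\ud\beta\quad\text{and}\quad\ud\beta=L\,\ud\alpha\ \text{ for some quasi-convex }L:S\to[0,\infty).\]

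\begin{lemma}\label{lem_cross}
Let $\alpha\preceq\beta$, let $z$ be the common mean of $T$, and let $a\in\R$ satisfy $0<\alpha(T>a)<1$. If $q:S\to[0,1]$ is non-decreasing and
\begin{equation}\label{eq_useful}
\int_S(T-a)q\,\ud\alpha\geq(z-a)^+,
\end{equation}
then
\[\int_S(T-a)q\,\ud\beta\geq\int_S(T-a)q\,\ud\alpha.\]
\end{lemma}

\begin{proof}
Put $S_-:=\{T\leq a\}$ and $S_+:=\{T>a\}$, so that $S_-$ lies to the left of $S_+$, and define
\[\lambda:=\max\left\{\frac{\beta(S_-)}{\alpha(S_-)},\frac{\beta(S_+)}{\alpha(S_+)}\right\},\quad I:=\{L\leq\lambda\}.\]
Since $\alpha$ and $\beta$ both have mass one, $\lambda\geq1$. The $\alpha$-average of $L$ over each of $S_-$ and $S_+$ is at most $\lambda$, so $I$ meets both sets. By quasi-convexity, $S_-\setminus I$ therefore lies to the left of $I$, and $S_+\setminus I$ lies to the right of $I$. We claim that, for a suitable $\kappa\in[0,1]$, the function $\phi:=(T-a)(q-\kappa)$ satisfies
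\begin{equation}\label{eq_key}
\int_S\phi\,(L-\lambda)\,\ud\alpha\geq0.
\end{equation}

Suppose that $\lambda=\beta(S_+)/\alpha(S_+)$, and take $\kappa:=\inf_Iq$. On $S_-$, the product $(q-\kappa)(L-\lambda)$ is non-positive, both on $I$ and to the left of $I$. Hence $\phi\,(L-\lambda)\geq0$ on $S_-$. On $S_+$ we have $q\geq\kappa$, because $I$ meets $S_-$. There $\phi$ is a product of two non-negative non-decreasing functions, so it is non-decreasing. Since $\int_{S_+}(L-\lambda)\,\ud\alpha=0$, we may apply \eqref{eq_single} on $S_+$ with $h=L-\lambda$, and \eqref{eq_key} follows.

The case $\lambda=\beta(S_-)/\alpha(S_-)$ is the mirror image. With $\kappa:=\sup_Iq$, we have $\phi\,(L-\lambda)\geq0$ on $S_+$, and \eqref{eq_single} applies on $S_-$ to the non-decreasing function $-\phi$ and $h=\lambda-L$.

Finally, \eqref{eq_useful} gives $\int_S\phi\,\ud\alpha\geq(z-a)^+-\kappa(z-a)\geq0$. Together with \eqref{eq_key} and $\lambda\geq1$, this yields
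\[\int_S\phi\,\ud\beta\geq\lambda\int_S\phi\,\ud\alpha\geq\int_S\phi\,\ud\alpha.\]
Adding $\kappa(z-a)$ to the two ends proves the lemma.
\end{proof}

\section{Convex order and convexity of the transition laws}\label{sec_main}
For laws $\gamma_1,\gamma_2$ on $\R$ with finite means, $\gamma_1\leq_{\cx}\gamma_2$ means that $\int f\,\ud\gamma_1\leq\int f\,\ud\gamma_2$ for every convex $f:\R\to\R$, with the value $+\infty$ allowed. If the means agree, it is enough to check the call payoffs $f(w)=(w-a)^+$, $a\in\R$; see \cite[Theorem~3.A.1]{SS}.

By a \emph{monotone experiment} we mean a family of probability measures $Q_u(\ud x)=p(u,x)\rho(\ud x)$ on $\R$, $u\in S$, where $\rho$ is $\sigma$-finite, $p$ is positive and Borel, and
\begin{equation}\label{eq_mlr}
p(u,x')p(v,x)\leq p(u,x)p(v,x'),\quad u<v,\ x<x'.
\end{equation}
Given a prior $\alpha$ under which $T$ is integrable, let $\Theta\sim\alpha$ and let $X$ have conditional law $Q_\Theta$. Denote by $K[\alpha]$ the law of $M:=\E[T(\Theta)\vert X]$. Its mean is $z:=\int_ST\,\ud\alpha$. For every Borel set $A$,
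\[\E[(M-a)\ind_A(X)]=\int_S(T(u)-a)Q_u(A)\,\alpha(\ud u),\]
and the left-hand side is largest when $\{X\in A\}=\{M>a\}$. Therefore
\begin{equation}\label{eq_max}
C_a(\alpha):=\E[(M-a)^+]=\max_A\int_S(T(u)-a)Q_u(A)\,\alpha(\ud u).
\end{equation}
In particular, $C_a$ is a convex function of the prior, and the choices $A=\emptyset$ and $A=\R$ give $C_a(\alpha)\geq(z-a)^+$.

\begin{proposition}\label{prop_compare}
For every monotone experiment, $\alpha\preceq\beta$ implies $K[\alpha]\leq_{\cx}K[\beta]$.
\end{proposition}

\begin{proof}
The two laws have the same mean $z$, so we fix $a$ and show that $C_a(\alpha)\leq C_a(\beta)$. If $\alpha(T>a)\in\{0,1\}$, then $C_a(\alpha)=(z-a)^+\leq C_a(\beta)$. Assume that $0<\alpha(T>a)<1$.

By Tonelli's theorem, the set $\mathcal X$ of those $x$ with $\int_S(1+|T(u)|)p(u,x)\alpha(\ud u)<\infty$ has full $\rho$-measure. By Bayes' formula, the maximum in \eqref{eq_max} is attained at
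\[A:=\{x\in\mathcal X:D(x)>0\},\quad D(x):=\int_S(T(u)-a)p(u,x)\,\alpha(\ud u).\]
Let $x<x'$ in $\mathcal X$. The ratio $r(u):=p(u,x')/p(u,x)$ is non-decreasing, so $c:=\sup_{\{T\leq a\}}r$ is finite and positive, and $(T-a)(r-c)\geq0$. Thus $D(x')\geq cD(x)$, which shows that $\ind_A$ is non-decreasing on $\mathcal X$. For $u<v$, apply \eqref{eq_single} on $\mathcal X$ with $\gamma=\rho$, $\phi=\ind_A$ and $h=p(v,\cdot)-p(u,\cdot)$, whose sign pattern follows from \eqref{eq_mlr}. We find that $q(u):=Q_u(A)$ is non-decreasing.

Since $C_a(\alpha)\geq(z-a)^+$, the function $q$ satisfies \eqref{eq_useful}. Lemma~\ref{lem_cross}, followed by \eqref{eq_max} for $\beta$, gives
\[C_a(\alpha)=\int_S(T-a)q\,\ud\alpha\leq\int_S(T-a)q\,\ud\beta\leq C_a(\beta).\qedhere\]
\end{proof}

We return to the exponential family. Fix $u_0\in N^\circ$ and an integer $k\geq1$. The sum of $k$ observations is sufficient for them, and its law given $\Theta=u$ is
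\begin{equation}\label{eq_block}
P_u^{(k)}(\ud x)=\exp\left\{(u-u_0)x-k\bigl(B(u)-B(u_0)\bigr)\right\}P_{u_0}^{(k)}(\ud x).
\end{equation}
This density satisfies \eqref{eq_mlr}. With $Q_u=P_u^{(k)}$, the posterior transition law of \cite{BW} is
\[K_{t,k}^T(z,\cdot):=K[\mu_t^z],\quad t\geq0,\ z\in\mathcal Z_t.\]

\begin{theorem}\label{thm_order}
Let $0\leq m<n$ be real numbers and let $k\geq1$ be an integer. For every $z\in\mathcal Z_m\cap\mathcal Z_n$,
\[K_{m,k}^T(z,\cdot)\geq_{\cx}K_{n,k}^T(z,\cdot).\]
\end{theorem}

\begin{proof}
The function $T$ has mean $z$ under both $\mu_m^z$ and $\mu_n^z$. Up to a positive constant, the density $\ud\mu_m^z/\ud\mu_n^z$ equals
\[\exp\left\{\bigl(y(m,z)-y(n,z)\bigr)u+(n-m)B(u)\right\},\]
which is convex in $u$. Hence $\mu_n^z\preceq\mu_m^z$, and Proposition~\ref{prop_compare} applies.
\end{proof}

This contains \cite[Theorem~3.1]{BW}. That theorem assumes in addition that the level curve $t\mapsto y(t,z)$ exists on all of $[m,n]$ and stays inside a rectangle at whose corners $(1+|T(u)|)(1+|u|+|B(u)|)\e^{uy-tB(u)}$ is $\mu$-integrable. We only require that the two laws being compared be defined. The same is true of the following version of \cite[Corollary~3.1]{BW}, which is the case $g(u)=u$.

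\begin{corollary}\label{cor_cov}
Let $m,n,z$ be as in Theorem~\ref{thm_order}. If $g:S\to\R$ is non-decreasing and $(1+|T|)g$ is integrable under $\mu_m^z$ and $\mu_n^z$, then $\Cov_{\mu_m^z}(T,g)\geq\Cov_{\mu_n^z}(T,g)$.
\end{corollary}

\begin{proof}
By truncation and an affine change of scale, we may assume that $0\leq g\leq1$. Apply Lemma~\ref{lem_cross} to $\mu_n^z\preceq\mu_m^z$ with $a=z$ and $q=g$. We have $0<\mu_n^z(T>z)<1$ because $T$ is not a.s.\ constant, and \eqref{eq_useful} follows from \eqref{eq_single} with $h=T-z$.
\end{proof}

We now keep the time fixed and vary the state.

\begin{theorem}\label{thm_convex}
Let $t\geq0$ and let $k\geq1$ be an integer. If $z_0,z_1\in\mathcal Z_t$, $\omega\in(0,1)$ and $z=(1-\omega)z_0+\omega z_1$, then
\[K_{t,k}^T(z,\cdot)\leq_{\cx}(1-\omega)K_{t,k}^T(z_0,\cdot)+\omega K_{t,k}^T(z_1,\cdot).\]
Consequently, for every convex $f:\R\to\R$, the map $z\mapsto\int f(w)K_{t,k}^T(z,\ud w)$ is a convex function from $\mathcal Z_t$ to $(-\infty,\infty]$.
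\end{theorem}

\begin{proof}
The mixture $\beta:=(1-\omega)\mu_t^{z_0}+\omega\mu_t^{z_1}$ gives $T$ mean $z$. Its density with respect to $\mu_t^z$ is a positive combination of the two functions $\e^{(y(t,z_i)-y(t,z))u}$, $i=0,1$, and is therefore convex. Thus $\mu_t^z\preceq\beta$. By Proposition~\ref{prop_compare} and the convexity of $C_a$,
\[C_a(\mu_t^z)\leq C_a(\beta)\leq(1-\omega)C_a(\mu_t^{z_0})+\omega C_a(\mu_t^{z_1}),\quad a\in\R.\]
Both laws in the statement have mean $z$, so they are in convex order.
\end{proof}

This contains \cite[Theorem~3.2]{BW}, where convexity is obtained on open subintervals of $\mathcal Z_t$ on which a further moment condition holds.

\section{Examples and observations in continuous time}\label{sec_eg}
\subsection{Two discrete-time examples}
The first example shows that removing the regularity condition adds new cases.

\begin{example}\label{eg_cauchy}
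Take $P_u=\mathcal N(u,1)$, a standard Cauchy prior, and $T=\ind_{(0,\infty)}$. Then $\mathcal Y_0=\{0\}$, so the rectangle required in \cite[Theorem~3.1]{BW} does not exist for $m=0$. By symmetry, $\Lambda_n(0)=\frac12$ for all $n\geq0$, and Theorem~\ref{thm_order} gives $K_{0,k}^T(\frac12,\cdot)\geq_{\cx}K_{n,k}^T(\frac12,\cdot)$.
\end{example}

The second shows that, in Proposition~\ref{prop_compare}, it would not be enough to assume that the prior laws of $T(\Theta)$ are in convex order.

\begin{example}\label{eg_counter}
Consider one Bernoulli observation. Let $u_1<u_2<u_3<u_4$ correspond to the success probabilities $\frac1{10},\frac2{10},\frac8{10},\frac9{10}$, let $T(u_i)=i-3$, and put
\[\alpha=\tfrac12\delta_{u_2}+\tfrac12\delta_{u_4},\quad\beta=\tfrac14\delta_{u_1}+\tfrac14\delta_{u_3}+\tfrac12\delta_{u_4}.\]
Passing from $\alpha$ to $\beta$ splits the value $T=-1$ equally between $-2$ and $0$, so $T(\Theta)$ increases in convex order. However, the largest atom of $K[\alpha]$ is at $\frac7{11}$, while that of $K[\beta]$ is at $\frac{16}{27}$. Hence $C_{3/5}(\beta)=0<C_{3/5}(\alpha)$.
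\end{example}

\subsection{L\'evy observations}
Suppose that $P_{u_0}$ is infinitely divisible, and let $(P_{u_0}^{(h)})_{h>0}$ be its convolution semigroup. For $u\in N^\circ$, the exponential-moment formula \cite[Theorem~25.17]{Sato} gives
\[\int_\R\e^{(u-u_0)x}P_{u_0}^{(h)}(\ud x)=\e^{h(B(u)-B(u_0))}.\]
So \eqref{eq_block}, with $h$ in place of $k$, defines a probability measure $P_u^{(h)}$. It is the law of an increment of length $h$ of the Esscher-transformed L\'evy process with parameter $u$. The transition law of the posterior statistic for these observations is $K_{t,h}^T(z,\cdot):=K[\mu_t^z]$, computed with $Q_u=P_u^{(h)}$.

\begin{proposition}\label{prop_levy}
If $P_{u_0}$ is infinitely divisible, then Theorems~\ref{thm_order} and~\ref{thm_convex} hold with any real $h>0$ in place of $k$.
\end{proposition}

\begin{proof}
The density of $P_u^{(h)}$ with respect to $P_{u_0}^{(h)}$ satisfies \eqref{eq_mlr}, and the two proofs use no other property of the future observation.
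\end{proof}

This gives parts (i) and (ii) of \cite[Proposition~4.1]{BW} without the compactness and moment assumptions made there.

\end{document}
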